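\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref,cleveref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}[definition]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\title{On order-invariant first-order logic\\ over graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order sentence is order-invariant if it may refer to a linear order on the vertices, but its truth does not depend on the order chosen. In general such sentences are more expressive than plain first-order logic. Benedikt and Segoufin proved that they are not more expressive on trees, and left the question open for graphs of bounded treewidth and for graphs of bounded degree.

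We settle the question when both restrictions hold, and for much larger classes. Order-invariant first-order logic collapses to first-order logic on every class of bounded degree with strongly sublinear separators. This includes bounded-degree planar graphs, and bounded-degree graphs excluding any fixed minor. It also collapses on vertex-transitive graphs of bounded degree. The proofs contract a graph onto a quotient of bounded size and order it fibre by fibre. The case of arbitrary graphs of bounded degree remains open.
\end{abstract}

\section{Introduction}
A database is stored in some order, and a query may use this order as long as its answer does not depend on it. Order-invariant first-order logic formalizes this situation. An example of Gurevich shows that it is strictly stronger than first-order logic, see~\cite[Chapter~5]{libkin}. Nevertheless, its formulas are still local~\cite{gs}, and the known separating examples have large degree and large treewidth.

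Benedikt and Segoufin~\cite{bs} therefore asked what happens on tame classes of graphs. They proved that the two logics coincide on words and trees. For bounded treewidth and for bounded degree they obtained only an inclusion in monadic second-order logic. Both cases have remained open. To our knowledge, the collapse was not known even for graphs of bounded degree \emph{and} bounded treewidth, or for colored grids.

The difficulty is that two graphs which look alike locally can have very different global shapes. One has to order them so that they still look alike, although a formula can now compare distant vertices and follow the edges between two intervals of the order.

\paragraph*{Our results}
Our approach is related to an idea of Heinrich, Ihringer, Ra{\ss}mann and Volk~\cite{hirv} from the study of twin-width. They contract the orbits of a group of automorphisms, note that the quotient is locally no more complicated than the graph, and deduce that extremal graphs of bounded degree are asymmetric. We use contractions to build linear orders. What we need from a quotient is that it is small and that its balls have preimages with small components. We call any quotient with these two properties a \emph{folding}.

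First, we show that foldings exist well beyond symmetric graphs. Every class of bounded degree with Yu's property~A folds (\Cref{lem:propertyA}). This covers all classes of bounded degree with strongly sublinear separators. Some classes of expanders fold as well.

Second, we prove the collapse on every class of bounded degree that folds (\Cref{thm:main}). In particular, it holds for bounded-degree graphs of bounded treewidth and for bounded-degree planar graphs, with arbitrary colors. The sentence only needs to be order-invariant on the class itself.

Third, we prove the collapse on vertex-transitive graphs of bounded degree, and on regular graphs with few short cycles (\Cref{cor:symmetric}). No folding is assumed here. As for twin-width, a counterexample would thus have to break symmetry: it needs a vertex orbit of bounded size.

The second and third results rest on one construction. We reserve a bounded number of small balls of the graph and spread them over the fibres of the quotient. Near any one vertex of the quotient, the remaining graph then has no effect on the first-order type of the order.

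We do not settle the problem for all graphs of bounded degree, nor for bounded treewidth with unbounded degree.

\paragraph*{Related work}
For full order-invariant first-order logic, the collapse is known on words and trees~\cite{bs,niemisto}, on graphs of bounded tree-depth~\cite{eeh}, and on hollow trees~\cite{hollow}. Hollow trees have bounded degree and treewidth at most two, so that case is contained in \Cref{cor:planar}. On arbitrary classes of bounded degree, the collapse is known for weaker logics: successor-invariant first-order logic~\cite{grange-succ}, the two-variable fragment~\cite{grange-two}, and the recent cluster first-order logic of Ghasemi and Grange~\cite{gg}.

Several ingredients of our proof come from this literature. The distinction between rare and frequent neighborhoods, and the idea of reserving copies of the frequent ones, appear in~\cite{grange-succ,grange-two,gg}. Ordering a ball layer by layer goes back to Grohe and Schwentick~\cite{gs}, and aperiodicity is central in~\cite{bs}. The new steps are the use of a bounded quotient and the absorption argument over it. From~\cite{hirv} we take an observation on orbit quotients (see \Cref{lem:orbits}), and use none of its bounds on twin-width.

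\paragraph*{Organization of the paper}
\Cref{sec:prelim} fixes notation and defines foldings, and \Cref{sec:fold} constructs them. \Cref{sec:orders} builds the linear orders. The collapse theorems follow in \Cref{sec:collapse}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Structures}
We fix an integer \(d\) and a finite signature of unary and binary relation symbols. Two distinct elements of a structure are \emph{adjacent} if some relation joins them. Distances, degrees and components refer to the resulting graph, the \emph{Gaifman graph}. A \emph{structure} is always finite, possibly empty, and has maximum degree at most \(d\). We write \(N_r(X)\) for the set of elements at distance at most \(r\) from \(X\), and \(A[X]\) for the substructure of \(A\) induced by \(X\). Disjoint union is denoted by \(\sqcup\), and \(mA\) is the disjoint union of \(m\) copies of \(A\).

The \emph{\(r\)-type} of \(a\in A\) is the isomorphism type of \(A[N_r(a)]\) rooted at \(a\). There are finitely many \(r\)-types, and we identify each with a fixed rooted structure. The \emph{height} of an element of a type is its distance from the root.

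\paragraph*{Logic}
We write \(A\equiv_k B\) if \(A\) and \(B\) satisfy the same first-order sentences of quantifier rank at most \(k\). Equivalently, Duplicator wins the \(k\)-round Ehrenfeucht--Fra\"iss\'e game on \(A\) and \(B\). For a finite relational signature, \(\equiv_k\) has finitely many classes, each defined by a sentence. Any two linear orders with at least \(2^k\) elements are \(\equiv_k\)-equivalent. See~\cite{libkin} for these facts.

We write \(A\approx_k B\) if there are linear orders \(<\) and \(<'\) on \(A\) and \(B\) with \((A,<)\equiv_k(B,<')\). A sentence \(\varphi\) that may use the symbol \(<\) is \emph{order-invariant on a class \(\C\)} if, for each \(A\in\C\), its truth value in \((A,<)\) is the same for all linear orders. We denote this value by \(\varphi(A)\). If \(\varphi\) has quantifier rank at most \(k\) and \(A,B\in\C\), then \(A\approx_k B\) implies \(\varphi(A)=\varphi(B)\). We call \(\varphi\) \emph{order-invariant} if it is order-invariant on the class of all structures.

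\paragraph*{Quotients}
Let \(Q\) be a finite graph, of arbitrary degree. A \emph{projection} of a structure \(A\) to \(Q\) is a map \(\pi\colon A\to V(Q)\) that sends adjacent elements to equal or adjacent vertices. The sets \(\pi^{-1}(y)\) are its \emph{fibres}. For \(U\subseteq V(Q)\) we set \(A|U\coloneqq A[\pi^{-1}(U)]\). A \emph{\(\rho\)-window} of \(Q\) is a ball \(N_\rho(y)\) in \(Q\), and \(y\) is its \emph{center}.

\begin{definition}
A projection of \(A\) to \(Q\) is a \emph{\((\rho,s)\)-folding} if, for every \(\rho\)-window \(U\), any two elements in the same component of \(A|U\) have distance at most \(s\) in \(A\). A class \(\C\) \emph{folds} if for every \(\rho\geq1\) there are a finite graph \(Q\) and an integer \(s\) such that every member of \(\C\) has a \((\rho,s)\)-folding to \(Q\).
\end{definition}

Whether a class folds depends only on its Gaifman graphs. Note that the identity map from a structure to its own Gaifman graph is a \((\rho,2\rho)\)-folding.

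\paragraph*{Rare and frequent types}
Let \(\T\) be a set of \(R\)-types. An element of \(A\) is \emph{rare} if its \(R\)-type is not in \(\T\). If \(P\) is the set of rare elements, then the \emph{\(\T\)-core} of \(A\) is the structure \(A[N_R(P)]\) with the set \(P\) marked.

\begin{definition}
Two sequences \((G_i)\) and \((H_i)\) of structures \emph{agree at radius \(R\), with frequent types \(\T\)}, if
\begin{enumerate}
\item all \(G_i\) and all \(H_i\) have isomorphic \(\T\)-cores, and
\item for each \(T\in\T\), the number of elements of type \(T\) tends to infinity in both sequences.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:subsequence}
Suppose that \(G_i\equiv_i H_i\) for all \(i\). For every \(R\) there is an infinite set of indices along which the two sequences agree at radius \(R\).
\end{lemma}
\begin{proof}
Pass to a subsequence on which, for each \(R\)-type, the number of its occurrences in \(G_i\) is bounded or tends to infinity. Let \(\T\) consist of the types of the second kind. The \(\T\)-cores of the \(G_i\) have bounded size, so we may assume that they are all isomorphic to one marked structure \(K\). The statements ``the \(\T\)-core is isomorphic to \(K\)'' and ``at least \(t\) elements have type \(T\)'' are first-order sentences. Each of them transfers from \(G_i\) to \(H_i\) once \(i\) exceeds its quantifier rank. It remains to discard finitely many indices.
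\end{proof}

\section{Classes that fold}\label{sec:fold}

\subsection{Contracting orbits}
For a graph \(G\) and a group \(\Gamma\) of automorphisms of \(G\), let \(G/\Gamma\) be the graph obtained by contracting every orbit to a vertex.

\begin{lemma}\label{lem:orbits}
If any two distinct vertices in the same orbit of \(\Gamma\) have distance more than \(2\rho+1\), then the map \(G\to G/\Gamma\) is a \((\rho,2\rho)\)-folding.
\end{lemma}
\begin{proof}
If two orbits are adjacent, then every vertex of one has a neighbor in the other. This is the observation behind the degree bound for \(G/\Gamma\) in~\cite{hirv}. It implies that the preimage of the \(\rho\)-window centered at an orbit \(O\) is \(\bigcup_{v\in O}N_\rho(v)\). By assumption these balls are disjoint, and no edge joins two of them.
\end{proof}

\begin{corollary}\label{cor:towers}
Let \(\Lambda\) be a group with a finite generating set \(S\). Let \(\Lambda_1\supseteq\Lambda_2\supseteq\cdots\) be normal subgroups of finite index with trivial intersection. Then the Cayley graphs of the groups \(\Lambda/\Lambda_i\) with respect to \(S\) form a class that folds.
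\end{corollary}
\begin{proof}
Given \(\rho\), choose \(j\) such that \(\Lambda_j\) contains no nontrivial element of word length at most \(2\rho+1\). For \(i\geq j\), \Cref{lem:orbits} applies to the action of \(\Lambda_j/\Lambda_i\) by left multiplication, and the quotient is the \(j\)-th Cayley graph. For \(i<j\), use the identity map. Let \(Q\) be the disjoint union of the first \(j\) Cayley graphs.
\end{proof}

For instance, this applies to the expanders obtained from the groups \(\mathrm{SL}_3(\mathbb Z/2^i\mathbb Z)\).

\subsection{Classes with small separators}
A class of graphs of maximum degree at most \(d\) has \emph{property~A}~\cite{yu} if for every \(\varepsilon>0\) there is an \(r\) such that the following holds in each of its members. Every vertex \(v\) can be assigned a probability measure \(\mu_v\) on \(N_r(v)\) so that \(\|\mu_u-\mu_v\|_1\leq\varepsilon\) for every edge \(uv\).

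\begin{lemma}\label{lem:propertyA}
Every class with property~A folds.
\end{lemma}
\begin{proof}
Given \(\rho\geq 1\), set \(\varepsilon\coloneqq1/(4\rho)\) and take the corresponding \(r\). Let \(G\) be a member of the class. Round all values of \(\mu_v\) down to multiples of \(1/q\), and put the missing mass on \(v\). Balls of radius \(r\) have bounded size. Hence, for a suitable \(q\) independent of \(G\), the resulting measure \(\nu_v\) satisfies \(\|\nu_v-\mu_v\|_1\leq\varepsilon\).

Color \(G\) greedily so that distinct vertices at distance at most \(4r+1\) get distinct colors. This takes at most \(m\) colors, where \(m\) depends only on \(d\) and \(r\). Let the vertices of \(Q\) be the probability measures on the \(m\) colors whose values are multiples of \(1/q\). Two of them are adjacent if their \(\ell^1\)-distance is at most \(3\varepsilon\). Let \(\pi(v)\) be the distribution of the color of a vertex drawn from \(\nu_v\). Then \(\pi\) is a projection to \(Q\).

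Let \(U\) be a \(\rho\)-window. Any two measures in \(U\) have \(\ell^1\)-distance at most \(6\rho\varepsilon<2\), so their supports meet. Suppose that a component of \(G|U\) contains two vertices at distance more than \(2r\). Being connected, it contains two vertices \(u\) and \(v\) at distance exactly \(2r+1\). The balls \(N_r(u)\) and \(N_r(v)\) are disjoint, and their union has diameter at most \(4r+1\). So no color occurs in both balls, and \(\pi(u)\) and \(\pi(v)\) have disjoint supports. This contradiction shows that \(\pi\) is a \((\rho,2r)\)-folding.
\end{proof}

A class closed under subgraphs has \emph{strongly sublinear separators} if there are \(\gamma,\delta>0\) such that, in each member with \(n\) vertices, one can delete at most \(\gamma n^{1-\delta}\) vertices and leave only components with at most \(2n/3\) vertices. This holds for every class that excludes a minor~\cite{ast}.

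\begin{corollary}\label{cor:examples}
The following classes fold:
\begin{enumerate}
\item every subgraph-closed class of bounded degree with strongly sublinear separators;
\item the Cayley graphs of finite abelian groups of degree at most \(d\), and in particular the circulant graphs of degree at most \(d\).
\end{enumerate}
\end{corollary}
\begin{proof}
We check property~A. For a class as in the first item, Dvo\v r\'ak~\cite{dvorak} proved the following. For every \(\varepsilon>0\) there is an \(r\) such that each member \(G\) has a probability distribution on vertex sets \(X\) for which every component of \(G-X\) has at most \(r\) vertices and every vertex lies in \(X\) with probability at most \(\varepsilon\). For each \(X\), choose one representative in each component of \(G-X\), and let the vertices of \(X\) represent themselves. Let \(\mu_v\) be the distribution of the representative of \(v\). Adjacent vertices have the same representative unless one of them is in \(X\). Thus \(\|\mu_u-\mu_v\|_1\leq4\varepsilon\).

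For the second item, let \(g_1,\dots,g_e\) be the connection set, where \(e\leq d\). Let \(\mu_v\) be the distribution of \(v+\sum_j a_jg_j\), where the \(a_j\) are independent and uniform in \(\{0,\dots,L-1\}\). It is supported on \(N_{dL}(v)\), and \(\|\mu_v-\mu_{v+g_j}\|_1\leq2/L\).
\end{proof}

\section{Orders along a quotient}\label{sec:orders}
Throughout this section we fix \(k\geq1\), set \(\rho\coloneqq2^k\), and fix an integer \(s\geq6\rho\). We further set
\begin{equation}\label{eq:radii}
\ell\coloneqq2\rho+1,\qquad b\coloneqq s+\ell,\qquad c\coloneqq2b+4\rho,\qquad R\coloneqq c+6\rho .
\end{equation}
These numbers depend only on \(k\) and \(s\), and not on the size of any quotient.

\subsection{Ordered fibres}
A \emph{\(Q\)-structure} is a structure together with a projection to \(Q\) and a linear order on each fibre. For the purpose of \(\equiv_k\), it has one additional unary relation for each fibre, and one additional binary relation, the union of the fibre orders. These additional relations do not count for adjacency. Since Duplicator must respect fibres, \(X\equiv_kY\) implies \(X|U\equiv_kY|U\) for all \(U\subseteq V(Q)\).

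Our first lemma says that equivalence can be checked one window at a time.

\begin{lemma}\label{lem:glue}
Let \(X\) and \(Y\) be \(Q\)-structures with \(X|U\equiv_kY|U\) for every \(\rho\)-window \(U\) of \(Q\). Then the underlying structures satisfy \(X\approx_kY\).
\end{lemma}
\begin{proof}
Fix a linear order on \(V(Q)\). Order the elements of \(X\) and of \(Y\) first by their image in \(Q\), and then by the fibre order.

Duplicator always answers in the fibre in which Spoiler played, so each round has a \emph{position} in \(Q\). She groups the rounds into clusters. The \emph{root} of a cluster is the position of its first round. On the rounds of a cluster with root \(y\), she follows a winning strategy for the game on \(X|N_\rho(y)\) and \(Y|N_\rho(y)\). She maintains that after round \(j\), positions in different clusters have distance more than \(2^{k-j}\).

Suppose that Spoiler plays at position \(z\) in round \(j\). If all earlier positions have distance more than \(2^{k-j}\) from \(z\), Duplicator opens a new cluster. Otherwise she adds the round to the cluster of an earlier position within distance \(2^{k-j}\) of \(z\). The positions of all other clusters then have distance more than \(2^{k-j+1}-2^{k-j}=2^{k-j}\) from \(z\). In both cases the invariant is kept. Every position is within distance \(\sum_{i=1}^k2^{k-i}<\rho\) of the root of its cluster, so the strategy of that cluster applies.

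At the end, positions in different clusters are distinct and non-adjacent. Elements chosen in different clusters are therefore distinct and non-adjacent, and their order is determined by their positions. Within a cluster, the chosen strategy preserves equality, the relations, the fibres and the fibre orders. So Duplicator wins.
\end{proof}

The \emph{product} \(X\cdot Y\) of two \(Q\)-structures is their disjoint union, where in each fibre the elements of \(X\) precede those of \(Y\). The product is associative, and \((X\cdot Y)|U=(X|U)\cdot(Y|U)\).

\begin{lemma}\label{lem:monoid}
The following hold for \(Q\)-structures.
\begin{enumerate}
\item If \(X\equiv_kX'\) and \(Y\equiv_kY'\), then \(X\cdot Y\equiv_kX'\cdot Y'\).
\item If \(n\geq2^k\), then \(X^n\equiv_kX^{n+1}\).
\item Let \(\mathcal F\) be a family of \(Q\)-structures that is closed under products and contains the empty structure. Then there is a \(W\in\mathcal F\) with \(W\cdot X\cdot W\equiv_kW\cdot W\) for all \(X\in\mathcal F\).
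\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, Duplicator plays on the two factors separately. For the second, she chooses a factor by a winning strategy on linear orders of lengths \(n\) and \(n+1\). Within that factor she answers with the same element of \(X\).

By the first two items, the \(\equiv_k\)-classes of members of \(\mathcal F\) form a finite monoid in which \(x^n=x^{n+1}\) for \(n=2^k\) and all \(x\). The rest is a standard fact about such monoids. Let \(w\) be the product of all elements of the monoid, in any order, and let \(x\) be any element. As \(wxw\) is one of the factors of this product, we have \(w=p\,wxw\,q\) for some \(p\) and \(q\). Iterating this identity in two ways gives
\[
w=p^n\,w\,(xwq)^n\qquad\text{and}\qquad w=(pwx)^n\,w\,q^n .
\]
The first equation shows that \(w\cdot xwq=w\), and the second that \(wq=w\). Hence \(wxw=w\). Taking \(x=1\) gives \(ww=w\). Any \(W\in\mathcal F\) in the class \(w\) is as required.
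\end{proof}

\subsection{Scaffolds}
For a graph \(Q\), let \(Q^+\) be the graph on \(V(Q)\times\{0,\dots,\ell\}\) in which distinct vertices \((y,j)\) and \((y',j')\) are adjacent if \(\dist_Q(y,y')\leq1\) and \(|j-j'|\leq1\). We call \(j\) the \emph{level} of \((y,j)\) and identify \(Q\) with level~\(0\). In this way every \(Q\)-structure is a \(Q^+\)-structure.

Let \(\T\) be a set of \(R\)-types. The \emph{cap} of \(T\in\T\) is its rooted substructure on the elements of height at most \(b\). A \emph{\(\T\)-scaffold over \(Q\)} is a \(Q^+\)-structure that is given as a disjoint union of copies of caps of types in \(\T\), and in which every element of height \(b\) is projected to level \(\ell\). Thus the places where a cap can be attached to a larger structure are far from level~\(0\).

The next lemma provides one scaffold that hides structures of arbitrary size.

\begin{lemma}\label{lem:absorb}
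For every finite graph \(Q\) and every set \(\T\) of \(R\)-types, there is a \(\T\)-scaffold \(W\) over \(Q\) with the following property. Let \(M\) be a \(Q\)-structure, and let \(U\) be a \(\rho\)-window of \(Q^+\) that has center \((y,j)\) and meets level~\(0\). Suppose that every component \(C\) of \(M|N_{3\rho}(y)\) contains an element \(a\) such that
\begin{enumerate}
\item \(C\subseteq N_s(a)\), and
\item \(M[N_b(a)]\), rooted at \(a\), is isomorphic to the cap of a type in \(\T\).
\end{enumerate}
Then \((W\cdot M\cdot W)|U\equiv_k(W\cdot W)|U\).
\end{lemma}
\begin{proof}
The \(\T\)-scaffolds over \(Q\) are closed under products and include the empty structure. Choose \(W\) among them by the third item of \Cref{lem:monoid}. It suffices to find a scaffold \(X\) with \(X|U\cong M|U\), for then
\[
(W\cdot M\cdot W)|U\cong(W\cdot X\cdot W)|U\equiv_k(W\cdot W)|U .
\]

Let \(\pi\) be the projection of \(M\). For each component \(C\) of \(M|N_{3\rho}(y)\), with its element \(a\), take a separate copy of \(M[N_b(a)]\). Project an element \(x\) of this copy to
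\[
\bigl(\pi(x),\ \min\{\ell,\dist(x,C)\}\bigr),
\]
where the distance is measured in the copy. This is a projection to \(Q^+\). An element of height \(b\) has distance at least \(b-s=\ell\) from \(C\), so it lies on level \(\ell\). Let \(X\) be the disjoint union of these copies.

The elements of \(X\) on level~\(0\) are exactly the copies of the components \(C\), and together they form a copy of \(M|N_{3\rho}(y)\). Order the fibres on level~\(0\) as in \(M\), and all other fibres arbitrarily. Then \(X\) is a \(\T\)-scaffold.

Since \(U\) meets level~\(0\), it is contained in \(N_\rho(y)\times\{0,\dots,2\rho\}\). It remains to check that no element of \(X\) on a level \(i\in\{1,\dots,2\rho\}\) is projected into \(U\). Let \(x\) be such an element. As \(i<\ell\), it has distance exactly \(i\) from the set \(C\) of its copy. Let \(x'\) be the first element outside \(C\) on a shortest path from \(C\) to \(x\). Since \(C\) is a component, \(\pi(x')\notin N_{3\rho}(y)\). Consequently,
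\[
\dist_Q(\pi(x),y)\geq(3\rho+1)-(i-1)>\rho .
\]
So \(x\) is not projected into \(U\), and \(X|U\cong M|U\).
\end{proof}

To use a scaffold, we find its caps inside the structure that we want to order. Suppose that the caps of \(W\cdot W\) have types \(T_1,\dots,T_p\), listed with multiplicity. \emph{Placing} \(W\cdot W\) in a structure \(G\) means choosing elements \(z_1,\dots,z_p\) at pairwise distance more than \(2R+1\), together with rooted isomorphisms \(G[N_R(z_j)]\cong T_j\). This identifies the caps with the balls \(N_b(z_j)\). Every edge of \(G\) that leaves a cap joins an element of height \(b\) to an element of height \(b+1\).

Balls of radius \(2R+1\) have bounded size. Hence a greedy choice succeeds whenever each type in \(\T\) occurs often enough in \(G\). We can also keep the \(z_j\) at distance more than \(2R+1\) from any given set of bounded size.

As a first application, a structure can absorb any fixed structure made of its frequent types.

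\begin{lemma}\label{lem:swallow}
For every structure \(Z\) there is a \(t\) such that \(G\approx_kG\sqcup Z\) whenever every \(R\)-type occurring in \(Z\) occurs at least \(t\) times in \(G\).
\end{lemma}
\begin{proof}
Let \(Q\) be the Gaifman graph of \(Z\), and view \(Z\) as a \(Q\)-structure via the identity. Let \(\T\) be the set of \(R\)-types occurring in \(Z\), and take \(W\) from \Cref{lem:absorb}. Choose \(t\) so large that \(W\cdot W\) can be placed in \(G\).

Obtain \(Q^*\) from \(Q^+\) by adding a vertex \(*\) adjacent to all vertices on level \(\ell\). We make \(G\) a \(Q^*\)-structure by projecting and ordering the caps as in \(W\cdot W\), and putting all other elements into the fibre of \(*\), in any order. For \(G\sqcup Z\) we do the same, with \(W\cdot Z\cdot W\) in place of \(W\cdot W\).

Let \(U\) be a \(\rho\)-window of \(Q^*\). If \(U\) misses level~\(0\), the two restrictions to \(U\) are equal. Otherwise \(U\) contains only vertices on levels at most \(2\rho<\ell\), so it is a window of \(Q^+\), with some center \((y,j)\). The structure \(Z|N_{3\rho}(y)\) is connected, and the element \(a=y\) satisfies both conditions of \Cref{lem:absorb}. So the two restrictions are \(\equiv_k\)-equivalent. Now apply \Cref{lem:glue}.
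\end{proof}

\subsection{Exchanging two folded structures}
We now hide almost all of a structure behind a scaffold taken from the structure itself. The quotient has to be fixed before we know how many caps are needed. For this reason, all reserved balls of the same type will share their fibres.

\begin{theorem}\label{thm:exchange}
Let \((G_i)\) and \((H_i)\) agree at radius \(R\). Suppose that there is one finite graph \(Q\) to which every \(G_i\) and every \(H_i\) has a \((3\rho,s)\)-folding. Then \(G_i\approx_kH_i\) for all sufficiently large \(i\).
\end{theorem}
\begin{proof}
Let \(\T\) be the set of frequent types and \(K\) the common \(\T\)-core. The \emph{height} of an element of \(K\) is its distance from the marked set. Let \(D\) be the disjoint union of \(K\) and one copy of each \(T\in\T\). We call the elements of \(D\) \emph{names}.

We first define a finite graph \(Q_0\). Its vertices are the triples \((h,n,y)\) with \(h\in\{0,\dots,R+1\}\) such that
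\begin{itemize}
\item \(n\) is a name of height \(h\) if \(h\leq R\), and \(n=\bot\) if \(h=R+1\);
\item \(y=\bot\) if \(h\leq c\), and \(y\in V(Q)\) if \(h>c\).
\end{itemize}
Distinct triples \((h,n,y)\) and \((h',n',y')\) are adjacent if all of the following hold:
\begin{itemize}
\item \(|h-h'|\leq1\);
\item \(n\) and \(n'\) are equal or adjacent in \(D\), or one of them is \(\bot\);
\item \(y\) and \(y'\) are equal or adjacent in \(Q\), or one of them is \(\bot\).
\end{itemize}
We call \(h\) the \emph{height} of the triple, and also of the vertices above it in \(Q_0^+\). Let \(W\) be the \(\T\)-scaffold over \(Q_0\) given by \Cref{lem:absorb}. Neither \(Q_0\) nor \(W\) depends on \(i\).

Let \(i\) be large, and write \(G=G_i\) and \(H=H_i\). Place \(W\cdot W\) in \(G\), with centers \(z_1,\dots,z_p\) at distance more than \(2R+1\) from the set \(P\) of rare elements. The \emph{height} of \(x\in G\) is its distance from \(P\cup\{z_1,\dots,z_p\}\). The elements of height at most \(R\) induce a disjoint union of \emph{pieces}, namely the core and the balls \(N_R(z_j)\). We use the isomorphisms from the placement, and a fixed isomorphism from the core to \(K\), to give each of these elements a name of the same height.

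Do the same in \(H\). Matching corresponding pieces gives an isomorphism \(\theta\) between the substructures of \(G\) and \(H\) on the elements of height at most \(R\). It preserves names and the identification of the caps with \(W\cdot W\).

Let \(f\) be the given folding of \(G\). Map \(x\in G\) to the triple consisting of its height, truncated at \(R+1\), its name, and \(f(x)\), with \(\bot\) in the places required by the definition of \(Q_0\). This is a projection of \(G\) to \(Q_0\). Let \(M_G\) be \(G\) without its caps, with the restriction of this projection. Define \(M_H\) in the same way. On heights at most \(c\), the projections do not involve the foldings, so \(\theta\) respects them. Order the fibres of \(M_G\) and \(M_H\) so that \(\theta\) also preserves the order on these heights, and arbitrarily otherwise.

\begin{claim}\label{claim:components}
If \(v\in V(Q_0)\) has height more than \(c-\rho\), then every component of \(M_G|N_{3\rho}(v)\) satisfies the two conditions of \Cref{lem:absorb}. The same holds for \(M_H\).
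\end{claim}
\begin{claimproof}
Let \(C\) be such a component and \(a\in C\). The height of \(a\) is more than \(c-4\rho=2b\). Hence the ball of radius \(b\) around \(a\) in \(G\) avoids the caps, and it coincides with the corresponding ball in \(M_G\). Moreover, \(a\) is not rare, so its \(R\)-type in \(G\) belongs to \(\T\). This proves the second condition. As \(s\leq b\), it suffices for the first condition to show that any two elements of \(C\) have distance at most \(s\) in \(G\).

The heights in \(N_{3\rho}(v)\) differ by at most \(6\rho=R-c\). So they are all larger than \(c\), or all at most \(R\).

In the first case, no triple in \(N_{3\rho}(v)\) has third entry \(\bot\). Thus these entries lie in a \(3\rho\)-window of \(Q\). The required bound holds because \(C\) is connected and \(f\) is a \((3\rho,s)\)-folding.

In the second case, no triple in \(N_{3\rho}(v)\) has second entry \(\bot\). Thus these entries have pairwise distance at most \(6\rho\) in \(D\). The connected set \(C\) lies in a single piece, which the names map isomorphically onto one of the summands of \(D\). So its elements have pairwise distance at most \(6\rho\leq s\) in \(G\).
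\end{claimproof}

Obtain \(Q^*\) from \(Q_0^+\) by joining every vertex on level \(\ell\) to every vertex of height \(b+1\) on level~\(0\). Call the added edges \emph{seams}. Give \(G\) the projection and fibre orders of \(W\cdot M_G\cdot W\), and give \(H\) those of \(W\cdot M_H\cdot W\). The only edges of \(G\) that are missing from this product are those that leave a cap, and they are projected to seams. Hence \(G\) is a \(Q^*\)-structure, and so is \(H\).

By \Cref{lem:glue}, it suffices to show that \(G|U\equiv_kH|U\) for each \(\rho\)-window \(U\) of \(Q^*\). Call a vertex of \(Q^*\) \emph{outer} if it lies on level~\(0\) and has height more than \(c\).

Suppose first that \(U\) contains no outer vertex. Then every element projected into \(U\) belongs to a cap or has height at most \(c\). In this case \(\theta\) restricts to an isomorphism from \(G|U\) to \(H|U\).

Now suppose that \(U\) contains an outer vertex \(o\). Follow a path of length at most \(2\rho\) from \(o\). As long as it has used no seam, its level is at most \(2\rho<\ell\) and its height is more than \(c-2\rho>b+1\). So it never reaches an endpoint of a seam. It follows that \(U\) contains no such endpoint. Therefore \(U\) is a \(\rho\)-window of \(Q_0^+\) that meets level~\(0\), and its center has height more than \(c-\rho\). Also, no edge that leaves a cap belongs to \(G|U\) or \(H|U\). \Cref{claim:components} and \Cref{lem:absorb} now give
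\[
G|U=(W\cdot M_G\cdot W)|U\equiv_k(W\cdot W)|U\equiv_k(W\cdot M_H\cdot W)|U=H|U .\qedhere
\]
\end{proof}

\section{The collapse}\label{sec:collapse}

\subsection{Classes that fold}

\begin{theorem}\label{thm:main}
Let \(\C\) be a class of structures of bounded degree that folds. For every \(k\) there is a \(k'\) such that \(G\equiv_{k'}H\) implies \(G\approx_kH\) for all \(G,H\in\C\). Consequently, every sentence that is order-invariant on \(\C\) is equivalent on \(\C\) to a first-order sentence that does not use the order.
\end{theorem}
\begin{proof}
We may assume that \(k\geq1\). Set \(\rho\coloneqq2^k\). Choose \(Q\) and \(s\geq6\rho\) such that every member of \(\C\) has a \((3\rho,s)\)-folding to \(Q\), and define \(R\) by~\eqref{eq:radii}. If there is no suitable \(k'\), then for each \(i\) there are \(G_i,H_i\in\C\) with \(G_i\equiv_iH_i\) and \(G_i\not\approx_kH_i\). By \Cref{lem:subsequence}, these sequences agree at radius \(R\) along an infinite set of indices. This contradicts \Cref{thm:exchange}.

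Now let \(\varphi\) be order-invariant on \(\C\), with quantifier rank at most \(k\). Members of \(\C\) in the same \(\equiv_{k'}\)-class give \(\varphi\) the same value. Thus \(\varphi\) is equivalent on \(\C\) to the disjunction of the sentences defining those finitely many classes that contain a member of \(\C\) satisfying \(\varphi\).
\end{proof}

Together with \Cref{cor:examples}, this gives the following.

\begin{corollary}\label{cor:planar}
Order-invariant first-order logic has the same expressive power as first-order logic on every class of structures of bounded degree whose Gaifman graphs
\begin{enumerate}
\item have bounded treewidth, are planar, or exclude a fixed minor;
\item more generally, belong to a subgraph-closed class with strongly sublinear separators; or
\item are Cayley graphs of abelian groups.
\end{enumerate}
\end{corollary}

The same conclusion holds for arbitrarily colored versions of the Cayley graphs in \Cref{cor:towers}.

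\subsection{Symmetric graphs}
We can do without a folding if the frequent types can be realized in a finite structure with no other types. Here we use order-invariance on structures outside the class under consideration.

\begin{theorem}\label{thm:reservoir}
Let \(\varphi\) be an order-invariant sentence of quantifier rank at most \(k\), where \(k\geq1\). Define \(R\) by~\eqref{eq:radii} with \(\rho=2^k\) and \(s=6\rho\). Let \((G_i)\) and \((H_i)\) agree at radius \(R\), with frequent types \(\T\). If there is a structure \(Z\) whose set of \(R\)-types is exactly \(\T\), then \(\varphi(G_i)=\varphi(H_i)\) for all sufficiently large \(i\).
\end{theorem}
\begin{proof}
Apply \Cref{lem:swallow} to the fixed structure \(2^kZ\). For all sufficiently large \(i\), it gives
\[
\varphi(G_i)=\varphi(G_i\sqcup2^kZ)\qquad\text{and}\qquad\varphi(H_i)=\varphi(H_i\sqcup2^kZ).
\]
Fix such an \(i\). By the first two items of \Cref{lem:monoid}, applied to a quotient with one vertex, the value \(\varphi(G_i\sqcup mZ)\) is the same for all \(m\geq2^k\). The same is true for \(H_i\).

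Now let \(m\) tend to infinity, with \(i\) still fixed. The copies of \(Z\) contain no rare elements. Thus the sequences \((G_i\sqcup mZ)_m\) and \((H_i\sqcup mZ)_m\) agree at radius \(R\). Let \(Q\) be the Gaifman graph of \(G_i\sqcup H_i\sqcup Z\). Mapping each summand identically to its copy in \(Q\) is a \((3\rho,6\rho)\)-folding. By \Cref{thm:exchange}, we have \(\varphi(G_i\sqcup mZ)=\varphi(H_i\sqcup mZ)\) for large \(m\). Hence \(\varphi(G_i)=\varphi(H_i)\).
\end{proof}

\begin{corollary}\label{cor:symmetric}
Let \(\C\) be a class of structures of bounded degree that satisfies one of the following conditions.
\begin{enumerate}
\item For every \(t\), only finitely many members of \(\C\), up to isomorphism, have an orbit of size at most \(t\) under their automorphism group.
\item The members of \(\C\) are \(d\)-regular graphs, and for every \(g\) their number of cycles of length at most \(g\) is bounded.
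\end{enumerate}
Then every order-invariant sentence is equivalent on \(\C\) to a first-order sentence that does not use the order. In particular, this holds on the class of all vertex-transitive graphs of degree at most \(d\).
\end{corollary}
\begin{proof}
Suppose that an order-invariant sentence \(\varphi\) has no such equivalent, and define \(R\) as in \Cref{thm:reservoir}. As in the proof of \Cref{thm:main}, there are then \(G_i,H_i\in\C\) with \(G_i\equiv_iH_i\) and \(\varphi(G_i)\neq\varphi(H_i)\) for all \(i\). By \Cref{lem:subsequence}, we may assume that the sequences agree at radius \(R\), with frequent types \(\T\). If \(\T\) were empty, then \(G_i\) and \(H_i\) would be their own cores and hence isomorphic. So \(\T\neq\emptyset\), and the size of \(G_i\) tends to infinity. It suffices to find a structure \(Z\) as in \Cref{thm:reservoir}.

The rare elements of \(G_i\) form a union of orbits whose size does not depend on \(i\). Under the first condition there are therefore no rare elements, and we can take \(Z=G_i\) for a large \(i\).

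Under the second condition, only a bounded number of vertices of \(G_i\) have a cycle in their ball of radius \(R\). So the only type in \(\T\) is the ball of radius \(R\) in the \(d\)-regular tree. We take for \(Z\) a finite \(d\)-regular graph without cycles of length at most \(2R+1\), which exists by~\cite{es}.
\end{proof}

\section{Conclusion and further research}
Order-invariant first-order logic is no stronger than first-order logic on classes of bounded degree that fold (\Cref{thm:main}). These include all classes of bounded degree that have bounded treewidth or exclude a minor. The same holds on vertex-transitive graphs of bounded degree (\Cref{cor:symmetric}).

For arbitrary graphs of bounded degree the problem remains open, but our results narrow down where a counterexample could lie. Its graphs must form a class that does not fold, and thus lacks property~A. Moreover, by \Cref{thm:reservoir}, their frequent neighborhoods must force rare ones to appear in every finite graph that realizes them.

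\begin{question}
Does the collapse hold on every class of bounded degree whose frequent neighborhoods force rare ones in this sense?
\end{question}

Contraction sequences supply quotients of bounded degree at every scale. This suggests an intermediate case.

\begin{question}
Does every class of bounded degree and bounded twin-width fold?
\end{question}

Finally, the case of bounded treewidth and unbounded degree is still open. Our argument uses that two equivalent graphs contain \emph{isomorphic} copies of the frequent neighborhoods, which can fail when degrees are unbounded.

\end{document}
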